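\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{counting}{Mirzakhani's counting theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\BH}{\mathbb H}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CC}{\mathcal C}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\RO}{\mathrm O}
\newcommand{\Thu}{\mathfrak m_{\mathrm{Thu}}}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\PMap}{PMap}

\begin{document}

\title{Counting curves on orbifolds via intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Erlandsson and Souto extending Mirzakhani's curve counting theorem to orbifolds. Two identities between intersection numbers replace their quasigeodesic estimates.
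\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset\PSL_2\BR$ be discrete, finitely generated and non-elementary, and set $\RO=\BH^2/\Gamma$. Two curves in $\RO$ have the same \emph{type} if some mapping class takes one to the other. When $\RO$ is a surface of genus $g$ with $r$ ends, Mirzakhani \cite{M1,M2} showed that the number of geodesics of a given type and of length at most $L$ is asymptotic to a positive multiple of $L^{6g-6+2r}$. Erlandsson and Souto \cite{ES} extended this to groups with torsion. The purpose of this note is to give a simpler proof of their results, which are the three theorems below.

\begin{theorem}\label{length}
Let $\RO=\BH^2/\Gamma$ be as above. Denote by $g$ its genus and by $r$ the total number of its cone points and ends. For every primitive essential curve $\gamma_0$ in $\RO$, the quantity
$$L^{-(6g-6+2r)}\cdot\vert\{\gamma\text{ of type }\gamma_0 : \ell_\RO(\gamma)\le L\}\vert$$
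has a finite positive limit as $L\to\infty$.
\end{theorem}

Two comments on the terminology:
\smallskip

\noindent{\bf (1)} Curves are unoriented and are taken up to free homotopy of orbifold maps. A curve is \emph{essential} if it has infinite order and is not peripheral, and $\ell_\RO$ is the length of its geodesic representative.

\noindent{\bf (2)} The mapping class group $\Map(\RO)$ consists of the orbifold homeomorphisms of $\RO$ up to isotopy. We call $\RO$ \emph{exceptional} if $(g,r)=(0,3)$. In that case $\Map(\RO)$ is finite.
\smallskip

The main theorem is a statement about measures on the space $\CC(\RO)$ of geodesic currents. We write $\delta_\mu$ for the Dirac measure at a current $\mu$.

\begin{theorem}\label{main}
Let $\RO$ be a compact orientable hyperbolic $2$-orbifold whose boundary is geodesic, possibly empty. Suppose that its genus $g$ and the total number $r$ of its cone points and boundary components satisfy $(g,r)\ne(0,3)$. Then $\CC(\RO)$ carries a non-zero Radon measure $\Thu$ with the following property. For every primitive essential curve $\gamma_0$ there is $C(\gamma_0)>0$ such that
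$$\lim_{L\to\infty}\frac 1{L^{6g-6+2r}}\sum_{\gamma\in\Map(\RO)\cdot\gamma_0}\delta_{\frac1L\gamma}=C(\gamma_0)\cdot\Thu$$
in the weak-* topology.
\end{theorem}

This allows one to count with respect to many other notions of length.

\begin{theorem}\label{general}
Let $\RO$ be as in Theorem \ref{main}, but possibly exceptional. Let $F:\CC(\RO)\to\BR_{\ge0}$ be continuous, homogeneous, and positive on non-zero currents. For every primitive essential curve $\gamma_0$, the quantity
$$L^{-(6g-6+2r)}\cdot\vert\{\gamma\text{ of type }\gamma_0 : F(\gamma)\le L\}\vert$$
has a finite positive limit as $L\to\infty$.
\end{theorem}

We now describe the proof of Theorem \ref{main}. Like Erlandsson and Souto, we compare $\RO$ with the surface $\Sigma$ obtained by removing its cone points, for which the theorem is known. A curve $\eta$ in $\Sigma$ determines a curve $\bar\eta$ in $\RO$. The difficulty is that long pieces of $\eta$ may cancel in $\RO$, so that $\eta\mapsto\bar\eta$ does not extend continuously to currents. In \cite{ES} this is overcome by showing that well-chosen curves of $\Sigma$ lift to uniform quasigeodesics in the universal cover of $\RO$. That is the technical core of their paper. It uses a specially constructed negatively curved metric, estimates on convex hulls near cone points, and a count of crossings with a fine triangulation.

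We need none of this. Given a closed geodesic $\gamma$ in $\RO$, push it slightly to one side to get a curve $\gamma^*$ in $\Sigma$. This operation preserves intersection numbers, and it sends $\bar\alpha$ back to $\alpha$ whenever $\alpha$ is simple. It need not commute with a mapping class $\phi$. However, those two properties force $\phi(\gamma^*)$ and $(\phi\gamma)^*$ to have the same intersection number with every simple curve. Rescaled curves of bounded self-intersection can only accumulate on measured laminations, and these are determined by such numbers. So the failure of equivariance disappears in the limit: if $L_n\to\infty$ then
$$\tfrac1{L_n}\phi_n(\gamma_0^*)\to\lambda
\quad\Longrightarrow\quad
\tfrac1{L_n}(\phi_n\gamma_0)^*\to\lambda
\quad\Longrightarrow\quad
\tfrac1{L_n}\phi_n(\gamma_0)\to\Pi(\lambda),$$
where $\Pi(\lambda)$ is the lamination $\lambda$ straightened in $\RO$. This transfers the counting theorem from $\Sigma$ to $\RO$. Apart from the counting theorem for surfaces, which \cite{ES} also assumes, we use only standard facts about curves and currents on surfaces.

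\subsection*{Earlier work}
The reduction to $\Sigma$, the description of $\Thu$ as a push-forward, and the deduction of Theorems \ref{length} and \ref{general} follow \cite{ES}. Perturbing a geodesic off the cone points is also mentioned there. The use of self-intersection numbers to recognize limits as laminations goes back to Bonahon \cite{B2}, and it appears in counting problems in \cite{ES16,RS}.

The two properties of $\gamma\mapsto\gamma^*$ are essentially known. For the first, compare the description of intersection numbers on orbifolds by Chas and Gadgil \cite[Section 2]{CG}. The second is a form of the geodesic realization of simple curves on cone surfaces, see \cite[Section 4]{TWZ} and \cite[Proposition 2.2]{DP}. We prove both, the second by a bigon argument of the kind familiar from Birman--Hilden theory \cite[Section 9.4]{FM}. The contribution of this note is the observation that they suffice for counting.

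\subsection*{Plan of the paper}
Section \ref{sec:orbifolds} fixes notation. In Section \ref{sec:push} we define $\gamma^*$ and state its two properties as Proposition \ref{key}. The theorems are deduced from this proposition in Section \ref{sec:main}, and the proposition is proved in Section \ref{sec:proof}.

\section{Orbifolds}\label{sec:orbifolds}

Unless we say otherwise, $\RO=\tilde\RO/\Gamma$ is as in Theorem \ref{main}, with $\tilde\RO\subset\BH^2$ closed and convex, and $d=6g-6+2r$. A curve in $\RO$ is a conjugacy class in $\Gamma$ up to inversion. It is essential if it is hyperbolic and its axis does not lie in $\partial\tilde\RO$. Curves are not assumed to be primitive. On a surface, \emph{simple curve} always means essential simple closed curve.

We will work with two surfaces, one inside $\RO$ and one covering it.

\subsection{The surface inside $\RO$}
Let $\Sigma$ be the compact surface of genus $g$ with $r$ boundary components. Identify its interior with the complement in $\RO$ of the boundary and the cone points. Since $\RO$ is hyperbolic and not exceptional, $3g-3+r>0$. Give $\Sigma$ any hyperbolic metric with geodesic boundary. It need not be related to the metric of $\RO$.

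A curve $\eta$ in $\Sigma$ determines a curve $\bar\eta$ in $\RO$. If $\bar\eta$ is essential then so is $\eta$, and likewise for primitive.

Let $G=\PMap(\Sigma)$ be the group of mapping classes of $\Sigma$ which preserve the orientation and each boundary component. Filling in the cone points gives a homomorphism $G\to\Map(\RO)$. Its image consists of the classes preserving the orientation, each cone point and each boundary component, so it has finite index. We let $G$ act on curves in $\RO$ through this homomorphism. Then $\overline{\phi\eta}=\phi\bar\eta$ for all $\phi\in G$.

\subsection{The surface covering $\RO$}
By Selberg's lemma, $\Gamma$ has a torsion-free subgroup $\Gamma'$ of finite index. Passing to a smaller one, we may assume that $\Gamma'$ is characteristic and that the compact hyperbolic surface $S=\tilde\RO/\Gamma'$ is not a pair of pants. Let $H=\Gamma/\Gamma'$ be the deck group of $S\to\RO$.

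We write $i_\Sigma$ and $i_S$ for the geometric intersection numbers on the two surfaces. They are additive over components, and $i(c,c)$ is computed using two transverse copies of $c$. A curve $\gamma$ in $\RO$ has a full preimage $\tilde\gamma$, which is a finite sum of curves in $S$. Set
$$i_\RO(\gamma,\beta)=\frac1{|H|}\,i_S(\tilde\gamma,\tilde\beta).$$
This vanishes if $\gamma$ or $\beta$ is inessential. It is invariant under $\Map(\RO)$, because homeomorphisms of $\RO$ lift to $S$. Finally, two loops crossing $n$ times in $\Sigma$ have preimages crossing $|H|\cdot n$ times in $S$, so
\begin{equation}\label{easy}
i_\RO(\bar\eta,\bar\zeta)\le i_\Sigma(\eta,\zeta)
\end{equation}
for all curves $\eta,\zeta$ in $\Sigma$.

\section{Pushed-off representatives}\label{sec:push}

For each essential curve $\gamma$ in $\RO$ choose, once and for all, an element of $\Gamma$ representing it, again denoted by $\gamma$. Let $A$ be its oriented axis, and let $A(t)$ be the equidistant line at distance $t>0$ to the left of $A$.

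The preimage of the cone points is discrete, and $\langle\gamma\rangle$ acts cocompactly on the closed $1$-neighborhood of $A$. So for all sufficiently small $t>0$ the line $A(t)$ misses that preimage, even if $A$ does not. It also misses $\partial\tilde\RO$. Hence $A(t)/\langle\gamma\rangle$ maps to a loop $\gamma(t)$ in the interior of $\Sigma$, whose homotopy class in $\Sigma$ does not depend on the small number $t$. We call this class $\gamma^*$. We have $\overline{\gamma^*}=\gamma$, and in particular $\gamma^*$ is essential.

\begin{prop}\label{key}
The map $\gamma\mapsto\gamma^*$ has the following properties.
\begin{enumerate}
\item $i_\Sigma(\gamma^*,\beta^*)=i_\RO(\gamma,\beta)$ for all essential curves $\gamma,\beta$ in $\RO$.
\item If $\alpha$ is a simple curve in $\Sigma$, then $\bar\alpha$ is essential and $(\bar\alpha)^*=\alpha$.
\end{enumerate}
\end{prop}

The proof is in Section \ref{sec:proof}. The following consequence is our substitute for equivariance.

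\begin{cor}\label{same}
Let $\gamma_0$ be an essential curve in $\RO$, let $\eta\in G\cdot\gamma_0^*$, and set $\gamma=\bar\eta$. Then
$$i_\Sigma(\eta,\alpha)=i_\RO(\gamma,\bar\alpha)=i_\Sigma(\gamma^*,\alpha)$$
for every simple curve $\alpha$ in $\Sigma$. Moreover, the curves $\eta$, $\gamma$ and $\gamma^*$ all have self-intersection number $i_\RO(\gamma_0,\gamma_0)$.
\end{cor}

\begin{proof}
The two parts of Proposition \ref{key} together give $i_\Sigma(\beta^*,\alpha)=i_\RO(\beta,\bar\alpha)$ for every essential $\beta$ and every simple $\alpha$. Taking $\beta=\gamma$ gives the second equality. For the first, write $\eta=\phi(\gamma_0^*)$, so that $\gamma=\phi\gamma_0$. Since $\phi^{-1}\alpha$ is simple,
$$i_\Sigma(\eta,\alpha)=i_\Sigma(\gamma_0^*,\phi^{-1}\alpha)=i_\RO(\gamma_0,\phi^{-1}\bar\alpha)=i_\RO(\gamma,\bar\alpha).$$
The last assertion follows from part (1) and the $G$-invariance of $i_\Sigma$ and $i_\RO$.
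\end{proof}

\section{Main results}\label{sec:main}

\subsection{Currents}\label{sec:currents}
Let $X$ be either of the surfaces $\Sigma$ and $S$. A \emph{current} on $X$ is a $\pi_1(X)$-invariant Radon measure on the space of unoriented bi-infinite geodesics in its universal cover. The space $\CC(X)$ of currents carries the weak-* topology, and it contains the essential curves as counting measures. For $K\subset X\setminus\partial X$ compact, let $\CC_K(X)$ be the closed cone of currents supported on geodesics which project into $K$.

We use four standard facts. The first three are in \cite{B1,B2,Book}, and \cite[Section 2]{RS} has a summary for surfaces with boundary. For (B) see also \cite[Lemma 2.7]{Book}. The last one is due to Thurston \cite{FLP,PH}.

\begin{itemize}
\item[(A)] $\CC(X)$ is metrizable, locally compact and projectively compact, and each compact subset contains finitely many curves. The intersection number extends to a continuous bilinear form on $\CC(X)$. The space $\ML(X)$ of measured laminations is the closure of the set of weighted simple curves. It consists of the currents $\lambda$ with $i_X(\lambda,\lambda)=0$ which give no mass to $\partial X$.
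\item[(B)] For every $k$ there is $K$ such that $\CC_K(X)$ contains $\ML(X)$ and all essential curves $c$ with $i_X(c,c)\le k$.
\item[(C)] If $\sigma$ is a finite sum of simple curves which fills $X$, then the set $\{\mu\in\CC_K(X): i_X(\mu,\sigma)\le t\}$ is compact for all $K$ and $t$.
\item[(D)] A measured lamination is determined by its intersection numbers with simple curves.
\end{itemize}

Call a sequence $(\mu_n)$ in $\CC(X)$ \emph{asymptotically simple} if it lies in some $\CC_K(X)$ and $i_X(\mu_n,\mu_n)\to0$. By (B), every sequence of measured laminations is asymptotically simple. So is $(\frac1{L_n}c_n)$ whenever $L_n\to\infty$ and the $c_n$ are sums of essential curves with $i_X(c_n,c_n)$ bounded.

\begin{lemma}\label{criterion}
If $(\mu_n)$ is asymptotically simple and $i_X(\mu_n,\alpha)$ converges for every simple curve $\alpha$, then $(\mu_n)$ converges to a measured lamination.
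\end{lemma}

\begin{proof}
The sequence is precompact by (C). Its accumulation points are measured laminations by (A), and they all coincide by (D).
\end{proof}

Currents on $\RO$ are the $\Gamma$-invariant Radon measures on the space of geodesics of $\tilde\RO$. Thus $\CC(\RO)$ is the closed cone of $H$-invariant currents in $\CC(S)$. An essential curve $\gamma$ with axis $A$ is identified with the current
$$\tilde\gamma=\sum_{h\in\Gamma/\langle\gamma\rangle}\delta_{hA},$$
and $i_\RO=\frac1{|H|}i_S$ extends the intersection number to $\CC(\RO)$. If an essential curve $a$ in $S$ projects to the curve $\beta$ in $\RO$, then $\beta$ is essential and $\tilde\beta=\sum_{h\in H}ha$ as currents. Hence
\begin{equation}\label{transfer}
i_S(\mu,a)=i_\RO(\mu,\beta)\qquad\text{for all }\mu\in\CC(\RO).
\end{equation}

\begin{remark}
If $\gamma$ is primitive and an involution in $\Gamma$ reverses $A$, our convention gives each translate of $A$ weight $2$. Using weight $1$ rescales all curves of that type by the same factor, which only changes $C(\gamma_0)$.
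\end{remark}

\subsection{The counting theorem for surfaces}
The Thurston measure of $\Sigma$ is
$$\Thu^\Sigma=\lim_{L\to\infty}\frac1{L^d}\sum_{\alpha\in\ML_\BZ(\Sigma)}\delta_{\frac1L\alpha},$$
where $\ML_\BZ(\Sigma)$ is the set of integrally weighted simple multicurves. It is a non-zero Radon measure supported on $\ML(\Sigma)$, and $\Thu^\Sigma(tU)=t^d\,\Thu^\Sigma(U)$ for $t>0$. The following form of Mirzakhani's theorem is due to Erlandsson and Souto \cite[Theorem 8.1]{Book}. It is the same input as in \cite[Section 4.2]{ES}.

\begin{counting}
Let $\Sigma$ be a compact connected orientable surface of genus $g$ with $r$ boundary components, where $3g-3+r>0$. For each primitive essential curve $\eta_0$ in $\Sigma$ there is $c(\eta_0)>0$ such that
$$\lim_{L\to\infty}\frac1{L^{6g-6+2r}}\sum_{\eta\in\PMap(\Sigma)\cdot\eta_0}\delta_{\frac1L\eta}=c(\eta_0)\cdot\Thu^\Sigma$$
in the weak-* topology on Radon measures on $\CC(\Sigma)$.
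\end{counting}

\subsection{Proof of Theorem \ref{main}}
We first straighten laminations.

\begin{lemma}\label{Pi}
There is a continuous homogeneous map $\Pi:\ML(\Sigma)\to\CC(\RO)$ such that $\Pi(\lambda)$ is the unique element of $\CC(\RO)\cap\ML(S)$ satisfying
\begin{equation}\label{defPi}
i_\RO(\Pi(\lambda),\beta)=i_\Sigma(\lambda,\beta^*)\quad\text{for all essential curves $\beta$ in $\RO$.}
\end{equation}
\end{lemma}

\begin{proof}
Uniqueness follows from \eqref{transfer} and (D). By \eqref{transfer} and Lemma \ref{criterion} for $S$, we also have:
\begin{quote}
$(\dagger)$ Suppose that $(\mu_n)\subset\CC(\RO)$ is asymptotically simple in $S$ and that $i_\RO(\mu_n,\beta)\to i_\Sigma(\lambda,\beta^*)$ for all essential $\beta$. Then $\Pi(\lambda)$ exists and $\mu_n\to\Pi(\lambda)$.
\end{quote}
Given $\lambda$, choose weighted simple curves $t_n\alpha_n\to\lambda$. By Proposition \ref{key} and (A), the currents $\mu_n=t_n\bar\alpha_n$ lie in $\ML(S)$ and satisfy $i_\RO(\mu_n,\beta)=i_\Sigma(t_n\alpha_n,\beta^*)$. So $\Pi(\lambda)$ exists by $(\dagger)$. If $\lambda_n\to\lambda$, then $(\dagger)$ applied to $\mu_n=\Pi(\lambda_n)$ gives continuity. Homogeneity follows from uniqueness.
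\end{proof}

Now fix a primitive essential curve $\gamma_0$ in $\RO$. The curve $\eta_0=\gamma_0^*$ is primitive and essential in $\Sigma$. The next two lemmas compare the orbits $G\cdot\eta_0$ and $G\cdot\gamma_0$.

\begin{lemma}\label{limits}
Suppose that $\eta_n\in G\cdot\eta_0$, that $L_n\to\infty$, and that $\frac1{L_n}\eta_n\to\lambda$ in $\CC(\Sigma)$. Then $\lambda\in\ML(\Sigma)$ and $\frac1{L_n}\bar\eta_n\to\Pi(\lambda)$.
\end{lemma}

\begin{proof}
Set $\gamma_n=\bar\eta_n$. By Corollary \ref{same}, the sequences $(\frac1{L_n}\eta_n)$ and $(\frac1{L_n}\gamma_n^*)$ are asymptotically simple and have the same intersection numbers with simple curves. Lemma \ref{criterion} and (D) give $\lambda\in\ML(\Sigma)$ and $\frac1{L_n}\gamma_n^*\to\lambda$. By Proposition \ref{key}(1),
$$i_\RO\big(\tfrac1{L_n}\gamma_n,\beta\big)=i_\Sigma\big(\tfrac1{L_n}\gamma_n^*,\beta^*\big)\longrightarrow i_\Sigma(\lambda,\beta^*)$$
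for every essential $\beta$. The number $i_\RO(\gamma_n,\gamma_n)$ is constant, so $(\frac1{L_n}\gamma_n)$ is asymptotically simple in $S$, and $(\dagger)$ applies.
\end{proof}

\begin{lemma}\label{proper}
For every compact $B\subset\CC(\RO)$ there is a compact $B'\subset\CC(\Sigma)$ which contains $\Pi^{-1}(B)$, and which contains $\frac1L\eta$ whenever $\eta\in G\cdot\eta_0$, $L>0$ and $\frac1L\bar\eta\in B$.
\end{lemma}

\begin{proof}
By (B), some $\CC_K(\Sigma)$ contains $\ML(\Sigma)$ and $G\cdot\eta_0$. Let $\sigma$ be a filling sum of simple curves in $\Sigma$. By \eqref{defPi}, Proposition \ref{key}(2) and Corollary \ref{same},
$$i_\Sigma(\lambda,\sigma)=i_\RO(\Pi(\lambda),\bar\sigma)\qquad\text{and}\qquad i_\Sigma(\eta,\sigma)=i_\RO(\bar\eta,\bar\sigma)$$
for $\lambda\in\ML(\Sigma)$ and $\eta\in G\cdot\eta_0$. So we can take
$$B'=\Big\{\mu\in\CC_K(\Sigma): i_\Sigma(\mu,\sigma)\le\max_{\nu\in B}i_\RO(\nu,\bar\sigma)\Big\},$$
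which is compact by (C).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{proper} the map $\Pi$ is proper. Hence
$$\Thu=\Pi_*\Thu^\Sigma$$
is a non-zero Radon measure on $\CC(\RO)$. It does not depend on $\gamma_0$.

The map $G\cdot\eta_0\to G\cdot\gamma_0$, $\eta\mapsto\bar\eta$, is an equivariant map of transitive $G$-sets, so all its fibers have the same cardinality $k$. Lemma \ref{proper} with $B=\{\gamma_0\}$ and $L=1$ shows, together with (A), that $k$ is finite.

Let $f$ be a compactly supported continuous function on $\CC(\RO)$. Then $f\circ\Pi$ is continuous and compactly supported on the closed set $\ML(\Sigma)$. Extend it to a compactly supported continuous function $\hat f$ on $\CC(\Sigma)$. By Lemma \ref{proper} there is a compact set $B'\subset\CC(\Sigma)$ such that, for $\eta\in G\cdot\eta_0$, both terms of
$$\Delta_L(\eta)=f\big(\tfrac1L\bar\eta\big)-\hat f\big(\tfrac1L\eta\big)$$
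vanish unless $\frac1L\eta\in B'$.

We claim that $\sup_\eta|\Delta_L(\eta)|\to0$ as $L\to\infty$. Otherwise there are $L_n\to\infty$ and $\eta_n\in G\cdot\eta_0$ with $|\Delta_{L_n}(\eta_n)|$ bounded away from $0$. Then $\frac1{L_n}\eta_n\in B'$, so a subsequence converges to some $\lambda$. By Lemma \ref{limits}, both terms of $\Delta_{L_n}(\eta_n)$ tend to $f(\Pi(\lambda))$ along this subsequence. This contradiction proves the claim.

By the counting theorem for $\Sigma$, only $O(L^d)$ curves $\eta\in G\cdot\eta_0$ satisfy $\frac1L\eta\in B'$. Therefore
$$\frac k{L^d}\sum_{\gamma\in G\cdot\gamma_0}f\big(\tfrac1L\gamma\big)
=\frac1{L^d}\sum_{\eta\in G\cdot\eta_0}f\big(\tfrac1L\bar\eta\big)
=\frac1{L^d}\sum_{\eta\in G\cdot\eta_0}\hat f\big(\tfrac1L\eta\big)+o(1).$$
By the same theorem, the right side tends to
$$c(\eta_0)\int\hat f\,d\Thu^\Sigma=c(\eta_0)\int f\,d\Thu.$$
We have shown that
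$$\lim_{L\to\infty}\frac1{L^d}\sum_{\gamma\in G\cdot\gamma_0}\delta_{\frac1L\gamma}=\frac{c(\eta_0)}k\cdot\Thu.$$
Finally, $\Map(\RO)\cdot\gamma_0$ is a finite disjoint union of $G$-orbits. Adding up their limits proves the theorem.
\end{proof}

\subsection{The limiting measure}
By the uniqueness in Lemma \ref{Pi}, we have $\Pi(\alpha)=\bar\alpha$ for every simple multicurve $\alpha$. As $\Pi$ is continuous, proper and homogeneous, it follows that
$$\Thu=\lim_{L\to\infty}\frac1{L^d}\sum_{\alpha\in\ML_\BZ(\Sigma)}\delta_{\frac1L\bar\alpha}.$$
This is the description of the measure given in \cite[Section 4.4]{ES}. Homogeneity of $\Pi$ also gives
\begin{equation}\label{scaling}
\Thu(tU)=t^d\,\Thu(U)\qquad\text{for all Borel sets $U$ and all }t>0.
\end{equation}

\subsection{From measures to counting}
If $\RO$ is exceptional, then $d=0$ and the orbit of $\gamma_0$ is finite, so Theorems \ref{length} and \ref{general} are immediate. We assume that it is not.

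\begin{proof}[Proof of Theorem \ref{general}]
We only assume that $F$ is defined, continuous, homogeneous and positive on a closed cone $Z\subset\CC(\RO)$ containing the orbit of $\gamma_0$. All the measures in Theorem \ref{main} are supported on $Z$. The set $\{F\le1\}$ is compact by (A), so its $\Thu$-measure is finite. By \eqref{scaling} this measure is positive, and $\Thu(\{F=1\})=0$. We can therefore evaluate the limit in Theorem \ref{main} on $\{F\le1\}$, which gives
$$\lim_{L\to\infty}\frac{\vert\{\gamma\text{ of type }\gamma_0: F(\gamma)\le L\}\vert}{L^d}=C(\gamma_0)\cdot\Thu(\{F\le1\}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
Identify $\RO=\BH^2/\Gamma$ with the interior of a compact hyperbolic orbifold $\RO'$ with geodesic boundary. The two orbifolds have the same essential curves and the same types. Let $S\to\RO'$ be a cover as in Section \ref{sec:orbifolds}. By (B), the orbit of $\gamma_0$ lies in $Z=\CC(\RO')\cap\CC_K(S)$ for some $K$.

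The metric of $\RO$ lifts to a complete hyperbolic metric on the interior of $S$. Its length function extends to a continuous, homogeneous, positive function on $\CC_K(S)$, see \cite{B1} and \cite[Section 2]{RS}. Dividing by $|H|$ we get such an extension of $\ell_\RO$ to $Z$, and the previous proof applies.
\end{proof}

\section{Proof of Proposition \ref{key}}\label{sec:proof}

It remains to show that pushing off preserves intersection numbers and recovers simple curves.

\subsection{Intersection numbers}

\begin{proof}[Proof of Proposition \ref{key}(1)]
By \eqref{easy} it suffices to prove that $i_\Sigma(\gamma^*,\beta^*)\le i_\RO(\gamma,\beta)$. Let $A$ and $B$ be $\Gamma$-translates of the oriented axes of $\gamma$ and $\beta$. Up to the action of $\Gamma$, only finitely many such pairs are within distance $1$ of each other. Moreover, distinct axes in a discrete group are never asymptotic. So there is $\epsilon>0$ such that $A$ and $B$ are at distance at least $\epsilon$ whenever they are disjoint.

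Choose small distinct $s,t>0$ with $s+t<\epsilon$, and consider the equidistant lines $A(s)$ and $B(t)$.
\begin{itemize}
\item If $A$ and $B$ are disjoint, then so are $A(s)$ and $B(t)$, because $s+t<\epsilon$.
\item If $A$ and $B$ are the same line, then $A(s)$ and $B(t)$ are disjoint, because $s\ne t$.
\item If $A$ and $B$ cross, then $A(s)$ and $B(t)$ are circular arcs in the disk model with linked endpoints. They cross an odd number of times, and two circles meet at most twice. So they meet exactly once, transversely.
\end{itemize}
Thus the preimages in $S$ of the loops $\gamma(s)$ and $\beta(t)$ cross exactly as often as the geodesic representatives of $\tilde\gamma$ and $\tilde\beta$ do, counting with multiplicity. That number is $i_S(\tilde\gamma,\tilde\beta)=|H|\cdot i_\RO(\gamma,\beta)$. Hence $\gamma(s)$ and $\beta(t)$, which represent $\gamma^*$ and $\beta^*$, cross $i_\RO(\gamma,\beta)$ times in $\Sigma$.
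\end{proof}

\subsection{Simple curves}

\begin{lemma}\label{bigon}
If $\alpha$ and $\beta$ are simple curves in $\Sigma$, then $i_\RO(\bar\alpha,\bar\beta)=i_\Sigma(\alpha,\beta)$.
\end{lemma}

\begin{proof}
By \eqref{easy} we may assume that $i_\Sigma(\alpha,\beta)>0$. Realize $\alpha$ and $\beta$ as geodesics for the metric of $\Sigma$, and let $a$ and $b$ be their preimages in $S$. These are embedded $H$-invariant closed $1$-manifolds. They cross $|H|\cdot i_\Sigma(\alpha,\beta)$ times, and every component of either one meets the other.

If the lemma fails, then $a$ and $b$ are not in minimal position. By the bigon criterion \cite[Proposition 1.7]{FM}, an arc of $a$ and an arc of $b$ bound a disk $D\subset S$. Choose $D$ innermost, so that its interior is a component of $S\setminus(a\cup b)$.

Suppose that $h\in H$ fixes an interior point of $D$. Then $h$ preserves $D$, its side in $a$, and its side in $b$. Since $h$ also preserves the orientation, it fixes the two corners of $D$. But the corners lie over regular points of $\RO$, so $h$ is trivial.

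Therefore $D$ contains no preimage of a cone point, and it projects into the interior of $\Sigma$. Lifting this projection to the universal cover of $\Sigma$, we find two distinct geodesics which meet twice. This is impossible.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}(2)]
The simple curve $\alpha$ has positive intersection number with some other simple curve, so $\bar\alpha$ is essential by Lemma \ref{bigon}. By part (1) and \eqref{easy},
$$i_\Sigma\big((\bar\alpha)^*,(\bar\alpha)^*\big)=i_\RO(\bar\alpha,\bar\alpha)=0.$$
So $(\bar\alpha)^*$ is the $m$-th power of a simple curve $\zeta$ for some $m\ge1$, and $\bar\alpha$ is the $m$-th power of $\bar\zeta$. For every simple curve $\beta$, two applications of Lemma \ref{bigon} give
$$i_\Sigma(m\zeta,\beta)=m\cdot i_\RO(\bar\zeta,\bar\beta)=i_\RO(\bar\alpha,\bar\beta)=i_\Sigma(\alpha,\beta).$$
By (D) we have $m\zeta=\alpha$ as measured laminations. Hence $m=1$ and $(\bar\alpha)^*=\zeta=\alpha$.
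\end{proof}

\end{document}
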